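\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}

\newcommand{\BC}{\mathbb{C}}
\newcommand{\BQ}{\mathbb{Q}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\BI}{\mathbb{I}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\CA}{\mathcal{A}}
\newcommand{\CB}{\mathcal{B}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\CF}{\mathcal{F}}
\newcommand{\CI}{\mathcal{I}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\CZ}{\mathcal{Z}}
\newcommand{\sN}{\mathsf{N}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\sT}{\mathsf{T}}
\newcommand{\pt}{\mathsf{p}}
\newcommand{\tq}{\tilde{q}}
\newcommand{\Mbar}{\overline{M}}
\newcommand{\vir}{\mathrm{vir}}
\newcommand{\red}{\mathrm{red}}
\newcommand{\DR}{\mathsf{DR}}
\newcommand{\QMod}{\mathsf{QMod}}
\newcommand{\Mod}{\mathsf{Mod}}
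\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\td}{td}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Pic}{Pic}

\begin{document}

\title[Extensions of sheaves and the Igusa cusp form]
{Extensions of sheaves on K3 surfaces and the Igusa cusp form conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Oberdieck and Pixton that the
primitive reduced Gromov--Witten invariants of $K3\times E$ are the
coefficients of $-1/\chi_{10}$.
The main step is a symmetry of the stable pair invariants in three
indices. We obtain it by expressing them as self-intersection numbers of
spaces of short exact sequences in a product of three moduli spaces of
sheaves on a K3 surface. Given the symmetry, the one-point Gromov--Witten
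class of the elliptic curve determines the partition function.
No modularity result for the Gromov--Witten theory of K3 surfaces and no
wall-crossing is used.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents
\setcounter{section}{-1}

\section{Introduction}

\subsection{Overview}
Let $X=S\times E$ be the product of a projective K3 surface and an
elliptic curve. Following a prediction of Katz, Klemm and Vafa \cite{KKV},
Oberdieck and Pandharipande \cite{K3xE} conjectured that curves on $X$
whose class is primitive on $S$ are counted by the reciprocal of the
Igusa cusp form. The conjecture was proven by Oberdieck and Pixton
\cite{OPix}. Their proof has three large components: a holomorphic anomaly
equation for all Gromov--Witten classes of $E$, a holomorphic anomaly
equation for the descendent theory of $S$, and an elliptic transformation
law which Oberdieck and Shen \cite{OS} obtained in the motivic Hall
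algebra.

We deduce the theorem from two lighter statements:
\begin{itemize}
\item[(i)] The stable pair invariants of $X$, suitably indexed by three
integers, are symmetric in these integers (Section~\ref{intro:pairs}).
\item[(ii)] The series counting curves by their degree over $E$ are
quasimodular, with known dependence on the Eisenstein series of weight $2$
(Section~\ref{intro:qmod}).
\end{itemize}
The direct proof of (i) is the new step. Statement (ii) needs only the
simplest case of the degeneration argument of \cite{OPix}, in which there
is one marked point.

\subsection{The Igusa cusp form conjecture}
Let $\beta\in H_2(S,\BZ)$ be a primitive curve class of square $2h-2$.
Choose $\beta^\vee\in H^2(S,\BQ)$ with $\beta\cdot\beta^\vee=1$, and write
$\pt$ for the class of a point. The invariants
\[
\sN_{g,h,d}=\int_{[\Mbar^\bullet_{g,1}(X,(\beta,d))]^{\red}}
\ev_1^*(\beta^\vee\boxtimes\pt)
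\]
count maps from possibly disconnected curves, and depend only on $g,h,d$
\cite{K3xE}. Set
\[
\CZ(u,q,\tq)=\sum_{g,h,d\geq0}\sN_{g,h,d}\,u^{2g-2}q^{h-1}\tq^{d-1}.
\]
Let $\sum_{n,k}\mathsf{c}(4n-k^2)p^kq^n=2p^{-1}+20+2p+O(q)$ be the weak
Jacobi form of weight $0$ and index $1$ with this leading term. By
\cite{GN}, the Igusa cusp form, a Siegel cusp form of weight $10$ for
$\mathrm{Sp}_4(\BZ)$, is
\begin{equation}\label{eq:igusa}
\chi_{10}(p,q,\tq)=q\tq\,(p-2+p^{-1})
\prod_{\substack{h,d\geq0\\(h,d)\neq(0,0)}}\ \prod_{k\in\BZ}
(1-p^kq^h\tq^d)^{\mathsf{c}(4hd-k^2)}.
\end{equation}

\begin{thm}[Oberdieck--Pixton]\label{thm:igusa}
After setting $p=e^{iu}$ and expanding each coefficient of
$q^{h-1}\tq^{d-1}$ at $u=0$, we have
\[
\CZ(u,q,\tq)=-\frac{1}{\chi_{10}(p,q,\tq)}.
\]
\end{thm}

The theorem contains the Yau--Zaslow formula \cite{BL} for $g=d=0$ and the
primitive Katz--Klemm--Vafa formula \cite{MPT} for $d=0$. Neither is needed
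as an initial condition below.

\subsection{Stable pairs}\label{intro:pairs}
Let $P_n(X,(\beta,d))$ be the moduli space of stable pairs $(F,s)$ of class
$(\beta,d)$ with $\chi(F)=n$ \cite{PT}, and let
\[
\sP_{n,h,d}=\int_{[P_n(X,(\beta,d))]^{\red}}\tau_0(\beta^\vee\boxtimes\pt).
\]
Like \cite{OPix}, we use the Gromov--Witten/Pairs correspondence
\cite[Prop.~5]{K3xE}, which rests on \cite{PP}. It states that
$\sum_n\sP_{n,h,d}(-p)^n$ is the expansion at $p=0$ of a rational
function, and that
\begin{equation}\label{eq:gwpt}
\sum_n\sP_{n,h,d}(-p)^n=\sum_g\sN_{g,h,d}\,u^{2g-2}
\qquad\text{for }p=e^{iu}.
\end{equation}

\begin{thm}\label{thm:sym}
Write $\sP_{n,h,d}=\sP(d,\,h,\,n+h+d-1)$.
\begin{enumerate}
\item[(a)] $\sP(a,b,c)$ vanishes for $c<0$, and is a symmetric function of
$a,b,c\geq0$.
\item[(b)] For fixed $h,d$ and $n\gg0$ we have
$\sP_{n,h,d}=(-1)^{n-1}n\,e(S^{[h]})\,e(S^{[d]})$.
\end{enumerate}
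\end{thm}

The reason for the symmetry is as follows. Take three suitable moduli
spaces $M_1,M_2,M_3$ of sheaves on a K3 surface, of dimensions $2a,2b,2c$
in any order. The non-split exact sequences
\[
0\to A_1\to A_2\to A_3\to0,\qquad A_i\in M_i,
\]
define a cycle of middle dimension in $M_1\times M_2\times M_3$. We show
that its self-intersection is $\sP(a,b,c)$.

\subsection{Quasimodularity}\label{intro:qmod}
For even $k\geq2$ let
\[
C_k(q)=-\frac{B_k}{k\cdot k!}+\frac{2}{k!}\sum_{a\geq1}\frac{a^{k-1}q^a}{1-q^a},
\]
with $B_k$ the Bernoulli numbers. The rings $\Mod=\BQ[C_4,C_6]$ and
$\QMod=\Mod[C_2]$ are graded by giving $C_k$ weight $k$. Let
$\Delta(q)=q\prod_{m\geq1}(1-q^m)^{24}$, and define
\[
f_{g,h}(\tq)=\Delta(\tq)\sum_{d\geq0}\sN_{g,h,d}\,\tq^{d-1},
\qquad f_{-1,h}=0.
\]

\begin{thm}\label{thm:qmod}
We have $f_{g,h}\in\QMod_{\leq2g}$ and
$\frac{d}{dC_2}f_{g,h}=(2h-2)f_{g-1,h}$.
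\end{thm}

This is a weak form of a lemma in \cite[Sec.~4.6]{OPix}, and we prove it
by the method of that paper. There $f_{g,h}$ is also shown to be
homogeneous, which uses the anomaly equation with a second marked point.
Theorem~\ref{thm:sym} makes homogeneity unnecessary.

\subsection{Comments}
1) Apart from \eqref{eq:gwpt} and the standard formulas for virtual
classes, the substantial results we quote are the polynomiality of the
double ramification cycle, which is also used in \cite{OPix}, and two
theorems of Markman on the cohomology of moduli spaces of sheaves on K3
surfaces, which are not. They are stated in Sections~\ref{sec:dr}
and~\ref{sec:moduli}.

2) The exchange of $a$ and $c$ in Theorem~\ref{thm:sym} is a form of the
transformation law of \cite{OS}. The exchange of $a$ and $b$ was predicted
in \cite{K3xE}, and in \cite{OPix} it is a consequence of the final
formula. A related invariance of higher rank invariants, to be proven by
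wall-crossing, is announced in \cite{ObMC}.

3) The closest earlier work to Section~\ref{sec:pairs} is that of Nesterov
\cite{Nes} and Oberdieck \cite{ObMC}, where localization on $S\times\p^1$ is
used to study $S\times E$. The second cosection argument applied in
\cite{ObMC} is due to Pandharipande and Thomas \cite{PTKKV}. Cosections and
universality are also the tools of \cite{OPMC}. These papers compare
different theories or different divisibilities; the evaluations for
$S\times E$ in \cite{Nes,ObMC} take Theorem~\ref{thm:igusa} as an input.

4) Counting pairs through projective bundles over moduli of sheaves goes
back to Kawai and Yoshioka \cite{KY}, and the argument with neighbouring
slopes in Lemma~\ref{lem:exist} is of the kind used by Yoshioka \cite{Y}.
Proposition~\ref{prop:square} was suggested by the formula of Maulik and
Okounkov \cite{MO} for quantum multiplication in terms of Lagrangian
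correspondences. Proposition~\ref{prop:unique} is a variant of arguments of
Aoki \cite{Aoki} and of \cite[Sec.~4.4]{OPix}.

\subsection{Plan of the paper}
In Section~\ref{sec:k3} we define intersection numbers $\sT(a,b,c)$ on
moduli spaces of sheaves and prove that they are symmetric. In
Section~\ref{sec:pairs} we identify them with $\sP(a,b,c)$ and obtain
Theorem~\ref{thm:sym}. Theorem~\ref{thm:qmod} is proven in
Section~\ref{sec:elliptic}, and Theorem~\ref{thm:igusa} in
Section~\ref{sec:igusa}. Appendix~\ref{app} checks the well-known bound on
the degree of the double ramification cycle.

\section{K3 surfaces}\label{sec:k3}

\subsection{Overview}
A space of short exact sequences is a virtual projective bundle in three
ways, one for each pair of terms. Each description gives two formulas for
its self-intersection. By Markman's results, the six formulas are the
values of one function at the six orderings of its arguments.

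\subsection{Projective bundles}
For a $K$-theory class $V$ put
\[
e_z(V)=\sum_{i\geq0}c_i(V)\,z^{\rk V-i}.
\]
We write $Ve^{z}$ for the twist of $V$ by a formal line bundle with first
Chern class $z$, and $\Res_z$ for the coefficient of $z^{-1}$.

Let $U=[U^0\to U^1]$ be a complex of vector bundles on a projective scheme
$M$. The scheme $\pi\colon\p(U)\to M$ of lines in the spaces $H^0(U|_m)$ is
the zero locus of a section of $U^1(1)$ on $\p(U^0)$. The localized Euler
class defines a pullback $\pi^!$ on homology. With $\zeta=c_1(\CO(1))$, the
projective bundle formula gives
\begin{equation}\label{eq:push}
\pi_*(\zeta^k\cap\pi^!\alpha)=\Res_z\,z^ke_z(-U)\cap\alpha.
\end{equation}
If $M$ is smooth, $[\p(U)]^{\vir}=\pi^![M]$ is the virtual class of an
obstruction theory with virtual tangent class
\begin{equation}\label{eq:tangent}
T_M+U(1)-1.
\end{equation}
By Siebert's formula \cite{Sie}, the virtual class of a projective scheme
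depends only on the scheme and on the virtual tangent class in $K$-theory.

\subsection{Moduli of sheaves}\label{sec:moduli}
Let $v(A)=\ch(A)\sqrt{\td_S}$ be the Mukai vector, and give $H^*(S)$ the
Mukai pairing, so that $(v(A),v(B))=-\chi(A,B)$. A \emph{moduli space} $M$
will be a non-empty moduli space of stable sheaves on a K3 surface, for a
primitive Mukai vector $v$ and a generic polarization. If $v^2=2h-2$, then
$M$ is smooth, projective and deformation equivalent to $S^{[h]}$. For
primitive algebraic $v$ of positive rank, such a space exists whenever
$h\geq0$. See \cite[Ch.~10]{Huy} for these facts.

For families $\CA,\CB$ of sheaves on $S$, let $\chi(\CA,\CB)$ be the class
of $R\Hom_S(\CA,\CB)$ in the $K$-theory of the base. Serre duality gives
$\chi(\CB,\CA)=\chi(\CA,\CB)^\vee$, and for a universal family we have
\[
T_M=2-\chi(\CA,\CA)=T_M^\vee.
\]
Universal families may be twisted by a Brauer class. Their rational Chern
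characters are then defined up to a factor $e^\ell$ with $\ell\in H^2(M)$,
and \eqref{eq:push} and the statements below are unchanged; see
\cite[Sec.~3]{Mar1} and \cite[Sec.~2.1]{ObUniv}.

We use two theorems of Markman.
\begin{enumerate}
\item[(M1)] \cite[Thm.~1]{Mar1} If $\CA,\CA'$ are two families of sheaves
in $M$ over the same base, the pullback of the diagonal class of
$M\times M$ to the base is $c_{2h}(-\chi(\CA,\CA'))$.
\item[(M2)] \cite{Mar2}, in the form of \cite[Sec.~2.2]{ObUniv}. Let $M,M'$
be moduli spaces on $S,S'$ with Mukai vectors $v,v'$ and universal families
$\CA,\CA'$. For every isometry $g\colon H^*(S,\BC)\to H^*(S',\BC)$ with
$g(v)=v'$ there is an isomorphism of graded rings
$\gamma\colon H^*(M,\BC)\to H^*(M',\BC)$ which preserves integrals and
satisfies
\[
(\gamma\otimes g)\,v(\CA)=e^\ell\,v(\CA')
\quad\text{for some }\ell\in H^2(M',\BC).
\]
\end{enumerate}
The references state (M2) for $h\geq2$. For $h=0$ it is trivial. For $h=1$
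the space $M$ is a K3 surface, and $v(\CA)\sqrt{\td_M}$ defines Mukai's
isometry $H^*(S,\BC)\to H^*(M,\BC)$, which sends $v$ to $\pt$. So $g$
induces an isometry $H^*(M,\BC)\to H^*(M',\BC)$ preserving $\pt$. Any such
isometry is a graded ring isomorphism followed by multiplication by some
$e^\ell$, and (M2) follows.

\subsection{A universal integral}
For $K$-theory classes $T,T',V$ define
\begin{equation}\label{eq:Phi}
\Phi(T,T',V)=\Res_z\ e_z(V^\vee+T'-2)\ c_{\rk T}(T+V-Ve^{-z}).
\end{equation}

\begin{lemma}\label{lem:univ}
Let $M_v,M_w$ be moduli spaces of dimensions $2a,2b$ on the same K3
surface, with linearly independent Mukai vectors $v,w$ and universal
families $\CA,\CB$. Let $U$ be a two-term complex on $M_v\times M_w$ of
class $\pm\chi(\CA,\CB)$ or $\pm\chi(\CB,\CA)$. Then
\begin{equation}\label{eq:T}
\int_{[\p(U)]^{\vir}}\Phi\big(T_{M_v},T_{M_w},U(1)\big)
\end{equation}
depends only on $a$, $b$ and $\rk U$.
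\end{lemma}

\begin{proof}
By \eqref{eq:push} the integral equals
\[
\int_{M_v\times M_w}\Res_m\ e_m(-U)\,\Phi(T_{M_v},T_{M_w},Ue^m).
\]
The integrand is a universal polynomial in the Chern characters of
$T_{M_v}$, $T_{M_w}$ and $U$. Multiplying $\ch(U)$ by $e^\ell$ shifts $m$
by $\ell$, and does not change the residue. Replacing $U$ by $U^\vee$ does
not change the integral, because the ring involution which is $(-1)^i$ on
$H^{2i}$ fixes the Chern characters of the tangent bundles and the top
cohomology. So we may assume $U=\epsilon\chi(\CA,\CB)$ with
$\epsilon=\pm1$.

Take a second set of data, denoted by primes, with the same $a,b,\rk U$.
The pairs $(v,\epsilon w)$ and $(v',\epsilon'w')$ have the same Gram
matrix. By Witt's theorem, an isometry $g$ takes the first pair to the
second. Apply (M2) to $g$ on $M_v$ and to $\epsilon\epsilon'g$ on $M_w$.
By Grothendieck--Riemann--Roch, $\ch\chi(\CA,\CB)$ is obtained from
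$v(\CA)$ and $v(\CB)$ by applying the involution above to $H^*(M_v)$ and
contracting the two factors $H^*(S)$ with minus the Mukai pairing. Hence
the resulting ring isomorphism sends $\ch(U)$ to $e^\ell\ch(U')$ for some
$\ell$. For the same reason it matches the Chern characters of the tangent
bundles. The two integrals therefore agree.
\end{proof}

We denote the integral \eqref{eq:T} by
\[
\sT(a,b,c),\qquad c=a+b+\rk U-1.
\]
Section~\ref{sec:pairsoverview} provides such data for all $a,b\geq0$ and
$c\in\BZ$.

\subsection{Triangles}
A \emph{triangle} consists of moduli spaces $M_1,M_2,M_3$ on one K3
surface, with $v_2=v_1+v_3$ and $v_1,v_3$ linearly independent, such that
for all $A_i\in M_i$:
\begin{enumerate}
\item[(T0)] $\Hom(A_j,A_i)=0$ for $i<j$;
\item[(T1)] every non-zero map $A_1\to A_2$ is injective with cokernel in $M_3$;
\item[(T2)] every non-zero map $A_2\to A_3$ is surjective with kernel in $M_1$;
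\item[(T3)] every non-split extension of $A_3$ by $A_1$ lies in $M_2$.
\end{enumerate}
Write $\dim M_i=2h_i$ and $T_i=T_{M_i}$. By (T0) and Serre duality, the
complexes
\begin{gather*}
U_{12}=R\Hom_S(\CA_1,\CA_2),\qquad U_{23}=R\Hom_S(\CA_2,\CA_3),\\
U_{31}=R\Hom_S(\CA_3,\CA_1)[1]
\end{gather*}
have amplitude $[0,1]$. The cokernels, kernels and extensions in
(T1)--(T3) are flat in families. So
\[
N:=\p(U_{12})=\p(U_{23})=\p(U_{31})
\]
is the moduli scheme of non-split sequences $0\to A_1\to A_2\to A_3\to0$.

Let $\alpha_1,-\alpha_2,\alpha_3$ be the $K$-theory classes of the terms of
the universal sequence, so that $\alpha_1+\alpha_2+\alpha_3=0$. The classes
$V_{ij}=-\chi(\alpha_i,\alpha_j)$ on $N$ satisfy
\begin{equation}\label{eq:V}
V_{ii}=T_i-2,\qquad V_{ji}=V_{ij}^\vee,\qquad
\sum_iV_{ij}=\sum_jV_{ij}=0.
\end{equation}
Let $(i,j,k)$ be a cyclic permutation of $(1,2,3)$. Then
\[
V_{ij}=U_{ij}(1),\qquad \rk V_{ij}=h_k-h_i-h_j+1.
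\]
The virtual tangent class of $\p(U_{ij})$ is $V_{ii}+V_{jj}+V_{ij}+3$. It is
invariant under cyclic permutation, since
$V_{ii}+V_{ij}=-V_{ik}=V_{jk}+V_{kk}$. By Siebert's formula the three
virtual classes on $N$ coincide. Let
\[
\xi\in H^*(M_1\times M_2\times M_3)
\]
be Poincar\'e dual to the pushforward of this class $[N]^{\vir}$.

\begin{prop}\label{prop:square}
For every ordering $(a,b,c)$ of $(h_1,h_2,h_3)$,
\[
\int_{M_1\times M_2\times M_3}\xi^2=\sT(a,b,c).
\]
\end{prop}

\begin{proof}
Let $(i,j,k)$ be cyclic, and consider the first projection
\[
\pi\colon N'=N\times_{M_i\times M_j}N\to N.
\]
It identifies $N'$ with the projectivization of $U_{ij}(1)$. Let $L$ be the
corresponding bundle $\CO(1)$. By the K\"unneth decomposition of the
diagonal of $M_k$, the number $\int\xi^2$ is the integral over
$\pi^![N]^{\vir}$ of the pullback $\Delta_k$ of that diagonal under
$N'\to M_k\times M_k$.

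The scheme $N'$ carries two sequences. The first has classes
$\alpha_i,\alpha_j,\alpha_k$. The second is defined by the tautological
section of $U_{ij}(1)\otimes L$, and has classes
\[
\alpha_iL^{-1},\qquad\alpha_j,\qquad\alpha_k'=-\alpha_iL^{-1}-\alpha_j.
\]
By (M1) and \eqref{eq:V},
\[
\Delta_k=c_{2h_k}\big(-\chi(\alpha_k,\alpha_k')\big)
=c_{2h_k}(T_k+V_{ki}-V_{ki}L^{-1}),
\]
and $-V_{ij}=V_{ki}^\vee+T_i-2$. Pushing forward to $N=\p(U_{ki})$ by
\eqref{eq:push}, we find
\[
\int\xi^2=\int_{[N]^{\vir}}\Phi(T_k,T_i,V_{ki})=\sT(h_k,h_i,h_j).
\]
We may equally apply (M1) to the pair $(\alpha_k'L,\alpha_k)$. This gives
\[
\Delta_k=c_{2h_k}(T_k+V_{jk}-V_{jk}L^{-1}).
\]
Since also $-V_{ij}=V_{jk}^\vee+T_j-2$ and $N=\p(U_{jk})$, we obtain
\[
\int\xi^2=\int_{[N]^{\vir}}\Phi(T_k,T_j,V_{jk})=\sT(h_k,h_j,h_i).
\qedhere
\]
\end{proof}

\subsection{Existence of triangles}

\begin{lemma}\label{lem:exist}
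Any three non-negative integers which are not all equal are, in some order,
the numbers $h_1,h_2,h_3$ of a triangle.
\end{lemma}

\begin{proof}
\textbf{Case (i): the integers are $0,0,1$.}
Let $S$ be an elliptic K3 surface with integral fibers $F$. Take
$M_1=\{\CO_S\}$ and $M_2=\{\CO_S(F)\}$, and let $M_3$ have Mukai vector
$(0,F,0)$. A sheaf $A_3\in M_3$ has no cohomology unless it is the structure
sheaf of a fiber, in which case $h^0=h^1=1$. So all non-zero maps and
extensions in (T1)--(T3) come from the sequences
$0\to\CO_S\to\CO_S(F)\to\CO_F\to0$. Condition (T0) is clear.

\medskip
\noindent\textbf{Case (ii): all other triples.}
Order the integers so that $h_1\geq h_3\geq h_2$. Define an even lattice
$\BZ v_1\oplus\BZ v_3$ by $v_i^2=2h_i-2$ for $i=1,2,3$, where
$v_2=v_1+v_3$. Then
\[
\tfrac12(r_1v_3-r_3v_1)^2=(h_1-1)r_3^2+(h_1+h_3-h_2-1)r_1r_3+(h_3-1)r_1^2.
\]
Either $h_1\geq2$, or $h_1=h_3=1$ and $h_2=0$. In both cases the square is
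positive for $r_3\gg r_1>0$. Fix such $r_1,r_3$, coprime and larger than
$h_1$, and put $r_2=r_1+r_3$.

Adjoin a vector $\pt$ with $\pt^2=0$ and $(\pt,v_i)=-r_i$. By coprimality
$\pt$ lies in a unimodular hyperbolic plane. Its orthogonal complement is
generated by a vector $H\equiv r_1v_3-r_3v_1$ modulo $\pt$, and $H^2>0$. Our
lattice is thus the algebraic Mukai lattice of a K3 surface with
$\Pic(S)=\BZ H$ and $H$ ample, and
\begin{equation}\label{eq:farey}
v_i=(r_i,d_iH,s_i),\qquad r_1d_3-r_3d_1=1,\qquad r_i>h_i.
\end{equation}
Let $M_i$ be the moduli space with vector $v_i$. Its sheaves $A$ are slope
stable, since $r_i$ and $d_i$ are coprime. They are also locally free: if
$A^{\vee\vee}/A$ has length $l$, then
$-2\leq v(A^{\vee\vee})^2=2h_i-2-2r_il$, so $l=0$.

The slopes $\mu_i=d_i/r_i$ satisfy $\mu_1<\mu_2<\mu_3$, which gives (T0).
By \eqref{eq:farey}, $\mu_1$ and $\mu_3$ are Farey neighbours. Hence
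\begin{equation}\label{eq:gap}
\text{no sheaf of rank $0<r<r_2$ has slope in the interval $(\mu_1,\mu_3)$.}
\end{equation}

(T1) The image of a non-zero map $A_1\to A_2$ has slope in $[\mu_1,\mu_2]$,
hence slope $\mu_1$ by \eqref{eq:gap}. So the map is injective. Let $Q$ be
its cokernel. Every non-zero torsion-free quotient of $Q$ has slope
$>\mu_2$, hence $\geq\mu_3=\mu(Q)$. In particular the torsion of $Q$ is
zero-dimensional. It vanishes, because $Q$ has a locally free resolution of
length one. Thus $Q$ is slope semistable and lies in $M_3$.

(T2) The vectors $v_3^\vee,v_2^\vee,v_1^\vee$ also satisfy
\eqref{eq:farey}. Apply (T1) to $A_3^\vee\to A_2^\vee$ and dualize the
resulting sequence of vector bundles.

(T3) An unstable extension has a saturated stable subsheaf $G$ of rank
$<r_2$ and slope $>\mu_2$. Then $G$ is locally free, and $\mu(G)\geq\mu_3$
by \eqref{eq:gap}. It is not contained in $A_1$, so $G\to A_3$ is non-zero
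and therefore an isomorphism. Hence the extension splits.
\end{proof}

Proposition~\ref{prop:square} and Lemma~\ref{lem:exist} give the following.

\begin{cor}\label{cor:sym}
$\sT(a,b,c)$ is a symmetric function of $a,b,c\geq0$.
\end{cor}

For example, in Case (i) the scheme $N$ is a section of the elliptic K3
surface $M_3$, and $\sT(0,0,1)=\sT(0,1,0)=\sT(1,0,0)=-2$.

\section{Stable pairs}\label{sec:pairs}

\subsection{Overview}\label{sec:pairsoverview}
Fix $n,h,d$. By deformation invariance we may assume that every curve on
$S$ of class $\beta$ is integral. Let $M$ be the moduli space with Mukai
vector $(0,\beta,n)$. It has dimension $2h$, and parametrizes all pure
one-dimensional sheaves $B$ with $c_1(B)=\beta$ and $\chi(B)=n$. Let $\CB$ be
its universal family, and let $\CI$ be the universal ideal sheaf of
$S^{[d]}$. Since $\Hom(B,I_W)=0$ for $W\in S^{[d]}$, the complex
\[
U=R\Hom_S(\CI,\CB)
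\]
on $S^{[d]}\times M$ has amplitude $[0,1]$. Its rank is $n$.

\begin{prop}\label{prop:PT}
We have
\[
\sP_{n,h,d}=\int_{[\p(U)]^{\vir}}\Phi\big(T_{S^{[d]}},T_M,U(1)\big)
=\sT(d,\,h,\,n+h+d-1).
\]
\end{prop}

The two sides will be the only contributions to a vanishing equivariant
integral on $S\times\p^1$.

\subsection{Reduced classes}
Let $\BI=[\CO\to F]$ be a stable pair on $S\times C$ of degree $d$ over a
nodal curve $C$. Its \emph{charge} consists of the projection of its curve
class to $S$ and the integer $\chi(F)-d\chi(\CO_C)$. The charge is additive
over the components of $C$, and is zero only if the pair is pulled back
from $S$.

The obstruction space $\Ext^2(\BI,\BI)_0$ is Serre dual to
$\Ext^1(\BI,\BI\otimes\omega_C)_0$. Pairing with the component
$\mathrm{At}_C$ of the Atiyah class along $C$ is the semiregularity
cosection. For non-zero charge it is surjective and defines the reduced
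class; see \cite[Sec.~3]{MPT} and \cite[Sec.~2--3]{Nes}. The reduced class
vanishes if there is a second cosection which is linearly independent of
this one at every point \cite{KL,PTKKV}.

Let $R$ be the moduli space of stable pairs of degree $d$ and charge
$(\beta,n)$ on the rubber of $S\times\p^1$ relative to $S_0\cup S_\infty$.
It has reduced dimension $2d$ and two evaluation maps to $S^{[d]}$.
Degenerate $E$ to a nodal rational curve. The degeneration formula
\cite{LW,MPT} expresses $\sP_{n,h,d}$ as an invariant of
$(S\times\p^1,S_0\cup S_\infty)$, with the diagonal as relative condition.
Rigidification \cite[Prop.~3.12]{ObMarked} and the divisor equation
replace the insertion $\tau_0(\beta^\vee\boxtimes\pt)$ by the factor
$\beta\cdot\beta^\vee=1$ and the target by rubber. This is the usual trace
formula (compare \cite[Sec.~1.3]{K3xE}):
\begin{equation}\label{eq:trace}
\sP_{n,h,d}=\int_{[R]^{\red}}(\ev_0\times\ev_\infty)^*[\Delta_{S^{[d]}}].
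\end{equation}

\subsection{Fixed pairs}
Let $P$ be the moduli space of stable pairs of degree $d$ and charge
$(\beta,n)$ on $Y=S\times\p^1$ relative to $S_\infty$. It is proper, of
reduced dimension $2d+1$. Let $\BC^*$ act on $\p^1$ so that the coordinate
$x$ at $0$ has character $t=e^{-z}$. The tangent weights at $0$ and $\infty$
are then $z$ and $-z$. Write $\BI_0$ and $\BI_\infty$ for the derived
restrictions of the universal complex to $S_0$ and to the relative divisor.

Consider a fixed pair $(F,s)$ whose target is not expanded. Away from $S_0$
it is the pullback of $\CO_S\to\CO_W$ for some $W\in S^{[d]}$. Over
$\mathbb{A}^1$ it is a graded module
\[
F=\bigoplus_kF_k\,t^k,\qquad x\colon F_k\to F_{k+1},\qquad s\in H^0(F_0),
\]
with $F_k=0$ for $k\ll0$ and $F_k=\CO_W$ for $k\gg0$. The cokernel of $s$ has
finite length, and $\beta$ is not a sum of two effective classes. So $F_k$
is zero-dimensional for $k\neq0$. By purity of $F$, the map $x$ is injective
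on $F_k$ for $k\neq0$, and its kernel $B$ on $F_0$ is pure of dimension one.
For $k\geq1$ the subsheaf $F_k\subset\CO_W$ contains the generator $x^ks$,
so $F_k=\CO_W$. We obtain an exact sequence
\begin{equation}\label{eq:F0}
0\to B\to F_0\to\CO_W\to0.
\end{equation}
The length of $F_{-1}$ is locally constant on the fixed locus.

\begin{lemma}\label{lem:fixed}
Among the fixed loci with unexpanded target:
\begin{enumerate}
\item[(a)] the locus where $F_{-1}=0$ is isomorphic to $\p(U)$;
\item[(b)] the locus where $F_{-1}\neq0$ has vanishing reduced class.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Here $F_k=0$ for all $k<0$, and $B\in M$. The section restricts to a
non-zero map $\phi\colon I_W\to B$, and \eqref{eq:F0} is the pushout of
$0\to I_W\to\CO_S\to\CO_W\to0$ along $\phi$. Conversely, this pushout
defines a pair $(F,s)$ for any non-zero $\phi$. The sheaf $F$ is pure,
since the kernel of $x$ is $B$. The cokernel of $s$ is that of $\phi$, and
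has finite length because $B$ has rank one on an integral curve. Both
constructions apply to flat families and are inverse to each other.

(b) Decompose $\BI_0=\bigoplus_kG_kt^k$ by weight, and let $\epsilon_k$ be
the projection onto $G_k$. We have $G_1=B$, $G_k=0$ for $k>1$, and
$G_k=(F_k/xF_{k-1})[-1]$ for $k<0$. For $k\neq0$ these have rank zero, so
$\epsilon_k$ is traceless. The residue sequence
\[
0\to\omega_{\p^1}\to\omega_{\p^1}(0+\infty)=\CO_{\p^1}\to\CO_0\oplus\CO_\infty\to0
\]
gives an equivariant connecting map
\[
\partial\colon\End(\BI_0)_0\to\Ext^1(\BI,\BI\otimes\omega_{\p^1})_0,
\]
which is injective because $\End(\BI)_0=0$. Thus the classes
$\partial\epsilon_k$ with $k\neq0$ and $G_k\neq0$ define invariant
cosections over the fixed locus, linearly independent at every point.

The $\BC^*$-action gives $\BI$ a connection along $\p^1$ with logarithmic
poles. Its residue is $\sum_kk\epsilon_k$ at $0$, and zero at $\infty$.
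Hence, up to sign,
\[
\mathrm{At}_{\p^1}=\sum_kk\,\partial\epsilon_k.
\]
If $F_{-1}\neq0$, then $G_k\neq0$ for some $k<0$. So $\partial\epsilon_1$ is
everywhere independent of $\mathrm{At}_{\p^1}$, and the reduced class
vanishes.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:PT}}
The equivariant class
\[
\theta=c_{2d}\big(-\chi(\BI_\infty,\BI_0)\big)
\]
has degree less than the reduced dimension of $P$. Since $P$ is proper,
$\int_{[P]^{\red}}\theta=0$. We evaluate this integral by virtual
localization \cite{GP}. The charge of a fixed pair is divided between $S_0$
and the expansion at $\infty$.

\medskip
\noindent\textbf{Case (i): both parts are non-zero.}
Each part has its own surjective semiregularity cosection, and the
reduction removes only their sum. The contribution is zero.

\medskip
\noindent\textbf{Case (ii): all charge lies over $\infty$.}
The fixed locus is $R$. Its normal bundle smooths the node of the target
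and has Euler class $-z-\psi$, with $\psi$ the cotangent class of the
rubber. By (M1), $\theta$ restricts to the pullback of the diagonal, whose
degree is already the reduced dimension of $R$. By \eqref{eq:trace} the
contribution is $-\sP_{n,h,d}/z$.

\medskip
\noindent\textbf{Case (iii): all charge lies over $0$.}
By Lemma~\ref{lem:fixed} only $\p(U)$ contributes. On it, put $B=\CB(1)$ and
$V=\chi(\CI,B)=U(1)$. In $K$-theory we have $\BI_\infty=\CI$ and
$\BI_0=\CI-B+tB$. Hence
\[
\theta=c_{2d}(T_{S^{[d]}}+V-Ve^{-z}).
\]
By localization on $\p^1$, the reduced tangent class
$\chi_Y(\CO,\CO)-\chi_Y(\BI,\BI)+1$ equals
\begin{align*}
3-\frac{\chi(\BI_0,\BI_0)}{1-t}-\frac{\chi(\CI,\CI)}{1-t^{-1}}
&=T_{S^{[d]}}+1+\chi(\CI-B,B)-t^{-1}\chi(B,\CI-B)\\
&=(T_{S^{[d]}}+T_M+V-1)-t^{-1}(V^\vee+T_M-2).
\end{align*}
The fixed part agrees with \eqref{eq:tangent}. By Siebert's formula, the
reduced class of the fixed locus is therefore $[\p(U)]^{\vir}$. The inverse
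Euler class of the moving part is $e_z(V^\vee+T_M-2)$. Comparing with
\eqref{eq:Phi}, the coefficient of $z^{-1}$ in the contribution is
$\sT(d,h,n+h+d-1)$.

\medskip
The three contributions add up to zero, which proves the proposition. \qed

\subsection{Proof of Theorem~\ref{thm:sym}}
Let $I_W\to B$ be non-zero, and let $C$ be the support of $B$. The image is
isomorphic to the ideal $I_W\CO_C$, which has colength at most $d$ in
$\CO_C$. So $n=\chi(B)\geq1-h-d$. Hence $\p(U)$ is empty if $n+h+d-1<0$.
Part (a) now follows from Proposition~\ref{prop:PT} and
Corollary~\ref{cor:sym}.

Up to twisting by powers of an ample line bundle, only finitely many spaces
$M$ occur as $n$ varies. By Serre vanishing, $U$ is thus a vector bundle for
$n\gg0$. Then $U(1)=1+T_\pi$, where $T_\pi$ is the relative tangent bundle
of the $\p^{n-1}$-bundle $\p(U)$. The first factor of \eqref{eq:Phi} becomes
$z^{-1}e_z(T_\pi^\vee+T_M)$, which has at most a simple pole. So
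\[
\Phi=c_{n-1}(T_\pi^\vee)\,c_{2h}(T_M)\,c_{2d}(T_{S^{[d]}}).
\]
Since $e(M)=e(S^{[h]})$, this gives (b). \qed

\medskip
For $h=d=0$ the last computation applies to all $n\geq1$, and yields
\begin{equation}\label{eq:initial}
\sum_n\sP_{n,0,0}(-p)^n=-\frac{1}{p-2+p^{-1}}.
\end{equation}

\section{Elliptic curves}\label{sec:elliptic}

\subsection{Overview}
For $g\geq1$ let
\[
\CC_g=\sum_{d\geq0}\tq^d\,\pi_*\big([\Mbar_{g,1}(E,d)]^{\vir}\cap\ev_1^*\pt\big)
\in H^*(\Mbar_{g,1})[[\tq]],
\]
where $\pi$ forgets the map. We compute $\CC_g$ by the degeneration used in
\cite[Sec.~1.4]{OPix}, and deduce Theorem~\ref{thm:qmod}. With one marking,
only graphs with a single vertex occur.

\subsection{Double ramification cycles}\label{sec:dr}
For $A=(a_1,\dots,a_m)\in\BZ^m$ with sum zero, let
$\DR_g(A)\in H^{2g}(\Mbar_{g,m})$ be the pushforward of the virtual class of
rubber maps to $\p^1$ with contact orders $A$. It is equivariant under
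permutations, $\DR_0(A)=1$, and $\DR_g(A,0)$ is the pullback of $\DR_g(A)$.
We use the following theorem.
\begin{enumerate}
\item[(DR)] \cite{JPPZ,Pix,Spe} $\DR_g(A)$ is a polynomial in $A$, of degree
at most $2g$.
\end{enumerate}
For the bound on the degree see also Appendix~\ref{app}.

For $a=(a_1,\dots,a_k)$ put
\[
\DR_g[a]=\DR_g(0,a_1,-a_1,\dots,a_k,-a_k),\qquad
w(a)=\prod_{i=1}^k\frac{a_i\tq^{a_i}}{1-\tq^{a_i}}.
\]
Let $\iota_k\colon\Mbar_{g-k,1+2k}\to\Mbar_{g,1}$ glue the last $2k$
markings in pairs.

\begin{lemma}\label{lem:onepoint}
$\displaystyle\CC_g=\sum_{k=0}^g\frac1{k!}\sum_{a\in\BZ_{>0}^k}
w(a)\,\iota_{k*}\DR_{g-k}[a]$.
\end{lemma}

\begin{proof}
Degenerate $E$ to $\p^1$ with $0$ and $\infty$ identified. The degeneration
formula \cite{Li} is a sum over possibly disconnected relative maps to
$(\p^1,0,\infty)$ which become connected after gluing. The component with
the marking contributes a double ramification cycle, by rigidification
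\cite[Sec.~1.5.3]{MP}.

Consider an unmarked component whose domain, with its relative points, is
stable. Each fixed locus of the scaling action on its moduli space is
expanded at $0$ or $\infty$, and has a normal bundle of rank one or two.
Localization expresses the pushforward to the moduli space of curves in
negative powers of the equivariant parameter only. So this pushforward is
zero.

The remaining unmarked components are the covers $x\mapsto x^a$, each of
weight $1/a$. They form chains, and each chain joins a relative point over
$0$ of the marked component to one over $\infty$. A chain of $j\geq0$ covers
has $j+1$ nodes of multiplicity $a$, and contributes
$a^{j+1}a^{-j}\tq^{a(j+1)}$. The sum over $j$ is $a\tq^a/(1-\tq^a)$.
Ordering the $k$ chains gives the factor $1/k!$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:qmod}}
For $a\in\BZ^k$ define
\[
R_{g,k}(a)=\int_{[\Mbar_{g,1+2k}(S,\beta)]^{\red}}
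\DR_g[a]\cdot\ev^*\big(\beta^\vee\boxtimes[\Delta_S]^{\boxtimes k}\big),
\]
where $\DR_0[a]=1$ also for $k=0$. By (DR) this is a polynomial of degree at
most $2g$. Permuting the markings shows that it is symmetric and even in
each variable. If the last variable is zero, the double ramification cycle
is pulled back under forgetting the last two markings. The terms
$1\boxtimes\pt$ and $\pt\boxtimes1$ of the last diagonal then contribute
zero, and the divisor equation gives
\begin{equation}\label{eq:divisor}
R_{g,k+1}(a,0)=(2h-2)\,R_{g,k}(a).
\end{equation}

By \cite[Prop.~1]{K3xE}, $f_{g,h}$ is the series of connected invariants of
$X$. For $g\geq1$, the product formula\footnote{The reduced class of $S$ is
the ordinary virtual class of a one-parameter family of K3 surfaces
transverse to the locus where $\beta$ is algebraic \cite{GWNL}. The product
formula is applied to this family.} \cite{Beh} identifies it with the
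integral of $\CC_g\cdot\ev_1^*\beta^\vee$ over
$[\Mbar_{g,1}(S,\beta)]^{\red}$. Pulling back the reduced class by $\iota_k$
inserts $k$ diagonals \cite[Sec.~7.3]{MPT}. So Lemma~\ref{lem:onepoint}
gives
\begin{equation}\label{eq:f}
f_{g,h}=\sum_{k=0}^g\frac1{k!}\sum_{a\in\BZ_{>0}^k}w(a)\,R_{g-k,k}(a).
\end{equation}
This also holds for $g=0$, since maps from genus $0$ curves to $E$ are
constant.

Expand $R_{g-k,k}$ into monomials, and use
\[
\sum_{a\geq1}a^{2j}\,\frac{a\tq^a}{1-\tq^a}
=\frac{(2j+2)!}{2}\,C_{2j+2}(\tq)+\text{constant}.
\]
The $k$-th term of \eqref{eq:f} is then quasimodular of weight at most
$2(g-k)+2k=2g$. The $C_2$-derivative of the last display is $1$ for $j=0$,
and $0$ otherwise. So $\frac{d}{dC_2}$ acts on the $k$-th term by choosing
one of the $k$ variables, removing its summation and its factor in $w$, and
setting it to zero. By \eqref{eq:divisor},
\[
\frac{d}{dC_2}f_{g,h}
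=\sum_{k=1}^g\frac1{(k-1)!}\sum_{a\in\BZ_{>0}^{k-1}}w(a)\,R_{g-k,k}(a,0)
=(2h-2)f_{g-1,h}.
\]
This proves the theorem. \qed

\section{The Igusa cusp form conjecture}\label{sec:igusa}

\subsection{Overview}
We list three properties which force a series to be constant, and check
them for $-\chi_{10}\CZ$. We use the variables
\[
x_1=\tq/p,\quad x_2=q/p,\quad x_3=p,\qquad\text{so that}\qquad
p^kq^h\tq^d=x_1^dx_2^hx_3^{h+d+k}.
\]
Let $D=q\frac{d}{dq}$ and $\delta=\frac{d}{dC_2(q)}$, and let $\mathsf{W}$
act on $\QMod_k$ as multiplication by $k$. Ramanujan's differential
equations give
\begin{equation}\label{eq:comm}
[\delta,D]=-2\mathsf{W}.
\end{equation}
The same operators in the variable $\tq$ are denoted
$\tilde D,\tilde\delta,\tilde{\mathsf{W}}$.

\subsection{Constraints}
Consider the following conditions on a series $\CF$.

\medskip
\noindent\textbf{Property 1.} $\CF\in\BQ[[x_1,x_2,x_3]]$ is symmetric in
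$x_1,x_2,x_3$.

\medskip
\noindent\textbf{Property 2.} The coefficient $\CF_{h,d}(p)$ of $q^h\tq^d$
is a Laurent polynomial for all $h,d$.

\medskip
\noindent\textbf{Property 3.} For $p=e^{iu}$ we have
$\CF=\sum_{g\geq0}\CF^{(g)}(q,\tq)\,u^{2g}$, where
\[
\CF^{(g)}\in\BQ[[q]]\otimes\QMod_{\leq2g},\qquad
\tilde\delta\CF^{(g)}=2D\CF^{(g-1)},\qquad\CF^{(-1)}=0.
\]

\begin{prop}\label{prop:unique}
A series with Properties 1--3 is constant.
\end{prop}

\begin{proof}
Constants have the three properties, so we may assume $\CF_{0,0}(1)=0$.
Suppose that $\CF\neq0$, and let $f=\CF^{(g)}$ be the first non-zero term of
its $u$-expansion.

\medskip
\noindent\emph{Step 1: $f$ is divisible by $q^g$.}
Let $(h,d)$ be lexicographically minimal with $\CF_{h,d}\neq0$. If $p^k$
occurs in $\CF_{h,d}$, then exchanging $x_1$ and $x_3$ shows that
$\CF_{h,h+d+k}\neq0$. By minimality $k\geq-h$. Since $\CF$ is even in $u$,
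also $k\leq h$. So $\CF_{h,d}$ vanishes to order at most $2h$ at $p=1$, and
$g\leq h$.

\medskip
\noindent\emph{Step 2: $f\in\bigoplus_{k\leq2g}\Mod_k\otimes\Mod_k$.}
Exchanging $x_1$ and $x_2$ exchanges $q$ and $\tq$. So for every $j$,
\[
\CF^{(j)}\in\QMod_{\leq2j}\otimes\QMod_{\leq2j},\qquad
\delta\CF^{(j)}=2\tilde D\CF^{(j-1)}.
\]
In particular $\delta f=\tilde\delta f=0$, so $f$ involves neither $C_2(q)$
nor $C_2(\tq)$. By \eqref{eq:comm},
\[
-4\mathsf{W}f=2\delta Df=\delta\tilde\delta\,\CF^{(g+1)}
=2\tilde\delta\tilde Df=-4\tilde{\mathsf{W}}f.
\]
So the two weights agree on each component of $f$.

\medskip
If $g=0$, then $f$ is the constant $\CF_{0,0}(1)=0$. If $g>0$, write
$f=\sum_if_i(q)m_i(\tq)$, with $m_i$ a homogeneous basis of
$\Mod_{\leq2g}$. By the two steps, each $f_i$ is a modular form of a single
weight $k\leq2g$ which vanishes to order at least $g>k/12$. Hence $f_i=0$.
In both cases $f=0$, a contradiction.
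\end{proof}

\subsection{Proof of constraints}
Using \eqref{eq:gwpt}, regard the coefficients of $q^{h-1}\tq^{d-1}$ in
$\CZ$ as rational functions of $p$.

\begin{prop}\label{prop:constraints}
$\CF=-\chi_{10}\CZ$ has Properties 1--3.
\end{prop}

\begin{proof}
\emph{Property 1.} By Theorem~\ref{thm:sym}(a), the expansion at $p=0$,
\[
x_1x_2x_3\,\CZ=\sum_{a,b,c\geq0}(-1)^{a+b+c+1}\sP(a,b,c)\,x_1^ax_2^bx_3^c,
\]
is a symmetric power series. As $\chi_{10}$ is a Siegel cusp form of even
weight, its coefficient at $p^kq^h\tq^d$ vanishes unless the quadratic form
$dX^2+kXY+hY^2$ is positive definite, and depends only on the
$\mathrm{GL}_2(\BZ)$-class of this form. The exponents $d$, $h$, $h+d+k$ are
the values of the form at $(1,0)$, $(0,1)$, $(-1,-1)$. Every permutation of
these three vectors is induced by $\mathrm{GL}_2(\BZ)$. So
$\chi_{10}/(x_1x_2x_3)$ is a symmetric power series too.

\emph{Property 2.} By Theorem~\ref{thm:sym}, the coefficients of
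$(1-p)^2\CZ$ are Laurent polynomials in $p$. By \eqref{eq:igusa}, so are
those of $\chi_{10}/(1-p)^2$.

\emph{Property 3.} Write
\[
\CF=-\frac{\chi_{10}}{\Delta(\tq)}\cdot
\sum_{g,h\geq0}f_{g,h}(\tq)\,u^{2g-2}q^{h-1}.
\]
By Theorem~\ref{thm:qmod}, the second factor is annihilated by the
derivation $\tilde\delta-2u^2D$, and its $u^{2g-2}$-coefficient has weight
at most $2g$ in $\tq$.

The $q^h$-coefficient $\phi_h(u,\tq)$ of $\chi_{10}$ is a Jacobi cusp form
of weight $10$ and index $h$, even in $u$ and divisible by $u^2$.
Multiplication by $\exp(-2hC_2(\tq)u^2)$ removes the exponential factor from
its modular transformation law. So the $u^{2j}$-coefficient of the product
is a cusp form of weight $10+2j$; compare \cite[\S3]{EZ}. It follows that
$\chi_{10}/\Delta(\tq)$ is also annihilated by $\tilde\delta-2u^2D$, and
that its $u^{2j}$-coefficient is quasimodular of weight $2j-2$ in $\tq$.
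Multiplying the two factors gives Property 3.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:igusa}}
By Propositions~\ref{prop:unique} and~\ref{prop:constraints}, the series
$-\chi_{10}\CZ$ is constant. Its $q^0\tq^0$-coefficient is $1$, by
\eqref{eq:igusa} and \eqref{eq:initial}. \qed

\appendix
\section{The degree of the double ramification cycle}\label{app}
The polynomiality theorem of \cite{Spe} is stated without the degree. The
bound in (DR) can be read off from Pixton's formula \cite[Thm.~1]{JPPZ}, as
follows.

The formula writes $\DR_g(A)$ as a linear combination of finitely many fixed
classes with coefficients $m(A)s(A)$. Here $m$ is a monomial, and $s(A)$ is
the coefficient of $r^{h^1(\Gamma)}$ in
\[
\Sigma(A,r)=\sum_w\prod_e\big(w_e(r-w_e)\big)^{k_e},\qquad
k_e\geq1,\quad\deg m+2\sum_ek_e=2g,
\]
which is a polynomial in $r$ for large $r$. The product is over the edges of
a stable graph $\Gamma$, oriented arbitrarily. The sum is over the
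$r^{h^1(\Gamma)}$ weightings $0\leq w_e<r$ whose boundary $\partial w$ is
congruent modulo $r$ to the vector $A_\Gamma$ of the sums of the $a_i$ at
the vertices.

Fix $A\neq0$, and let $(t,r)$ range over the cone $r>t\sum_i|a_i|>0$. Then
$\Sigma(tA,r)$ is a sum over the lattice points of finitely many polytopes
\[
\{\,0\leq w_e\leq r,\ \ \partial w=tA_\Gamma+rb\,\},\qquad b\text{ integral}.
\]
Each coordinate of a vertex of such a polytope has the form $t\sigma+jr$,
with $\sigma$ a partial sum of the $a_i$ and $j\in\BZ$. So the vertices are
integral linear functions of $(t,r)$, and the normal fans are constant on
the cone. Therefore $\Sigma(tA,r)$ is a polynomial in $(t,r)$ there
\cite{BV}. It is bounded by $r^{h^1(\Gamma)+2\sum k_e}$, so its total degree
is at most $h^1(\Gamma)+2\sum k_e$. Hence $s(tA)$ has degree at most
$2\sum k_e$ in $t$, and $\DR_g(tA)$ has degree at most $2g$. As $A$ was
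arbitrary, the bound follows.

\end{document}
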